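\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cc}{\mathcal C_{\mathrm c}}
\newcommand{\Cu}{\mathcal C_{\mathrm u}}
\newcommand{\Clc}{\mathcal C_{\mathrm{lc}}}
\newcommand{\Gcl}{G_{\mathrm{cl}}}
\newcommand{\cc}{\mathfrak c}

\title{Quantum Symmetry Groups of Arbitrary Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

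\begin{document}

\begin{abstract}
Wang proved that a finite dimensional $C^*$-algebra has a quantum automorphism group among compact quantum groups if and only if it is $\C^n$. We prove the same for all von Neumann algebras. We show that no noncommutative $C^*$-algebra or von Neumann algebra has one among locally compact quantum groups. Among compact quantum groups, the quantum automorphism group of a unital $C^*$-algebra must fix the commutator ideal pointwise, and we construct a separable noncommutative algebra for which it exists.
\end{abstract}

\maketitle

\section{Introduction}

In 1995 Connes asked for the quantum automorphism group of a space, commutative or not. Wang \cite{Wa} defined it as a final object in a category of quantum transformation groups, and he studied it for finite spaces, that is, for finite dimensional $C^*$-algebras. His main theorem \cite[Theorem 6.1]{Wa} has two parts. The first says that a finite space has a quantum automorphism group among \emph{all} compact quantum groups exactly when it is a set $X_n$ of $n$ points. The second says that every finite space has one after a suitable functional has been fixed.

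Most later work develops the second part. For finite spaces with a state, see Banica \cite{Ba} and So\l tan \cite{So1,So2}. For infinite spaces, universal objects have been obtained by fixing a filtration \cite{BS}, a metric \cite{CG} or a graph \cite{RV}, or by allowing only discrete quantum groups \cite{Vo}. We are not aware of an earlier extension of the first part, which concerns Connes' question for a space with no added structure.

In this paper we extend the first part to spaces that need not be finite and to quantum groups that need not be compact. The results, collected in Theorem \ref{main}, are as follows.

First, Wang's criterion holds as it stands for all von Neumann algebras, and for all separable unital $C^*$-algebras generated by projections. For these algebras it also holds among unimodular locally compact quantum groups, and its ``only if'' half holds among all locally compact quantum groups.

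Second, no noncommutative $C^*$-algebra has a quantum automorphism group among locally compact quantum groups. Already for $M_2$ this says more than \cite{Wa}: the adjoint actions of $SU(2)$ and of a single $SU_q(2)$, $0<q<1$, do not factor through a common action of any locally compact quantum group.

Third, in Wang's own category the criterion is false for general $C^*$-algebras: we construct a separable noncommutative counterexample. What remains true for every unital $C^*$-algebra is that the quantum automorphism group, if it exists, fixes the commutator ideal pointwise. This contains Wang's non-existence theorem, since inner automorphisms move the commutator ideal of a noncommutative finite space.

The paper is arranged as follows. Sect.~2 gives the definitions. Sect.~3 treats commutative spaces, beginning with $X_n$. Sects.~4 and 5 treat noncommutative spaces, in the locally compact and in the compact category. Sects.~6 and 7 determine the quantum automorphism groups of two infinite spaces, which mark the limits of the general results. Sect.~8 states the main theorem and the questions that we leave open.

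\medskip
\noindent\emph{Convention on terminology.} Locally compact quantum groups are those of Kustermans and Vaes \cite{KV}. As in \cite{Wa}, we use full (universal) $C^*$-algebras. All algebras are nonzero. A copy of $M_2$ in an algebra need not contain the unit.

\medskip
\noindent\emph{Notation.} We write $M(A)$ for the multiplier algebra of $A$, $S_n^+$ for Wang's quantum permutation group, $\ad h$ for $[h,\cdot\,]$, and $\cc$ for the cardinality of $\R$. For subspaces $V,W$ of an algebra, $[V,W]$ is the linear span of the commutators. The commutator ideal of a $C^*$-algebra $B$ is the closed ideal generated by $[B,B]$.

\section{The notion of quantum automorphism groups for general spaces}

Let $G$ be a locally compact quantum group. Let $C_0^u(G)$ be its full $C^*$-algebra, with coproduct $\Delta$, counit $\epsilon$ and reducing map $\Lambda:C_0^u(G)\to L^\infty(G)$. The dual $M^u(G)=C_0^u(G)^*$ is an algebra under convolution, and $L^1(G)$ is an ideal in it. A morphism from $H$ to $G$ is a nondegenerate $*$-homomorphism $\pi:C_0^u(G)\to M(C_0^u(H))$ that intertwines the coproducts.

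By \cite[\S\S 8--10]{Ku}, the two modular groups $\sigma,\sigma'$ and the scaling group $\tau$ lift to pointwise norm continuous automorphism groups of $C_0^u(G)$. The modular element lifts to a strictly continuous group of group-like unitaries $\delta^{it}\in M(C_0^u(G))$, and
\begin{equation}\label{mod}
\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad
\Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta,\qquad
\sigma'_t=\Ad(\delta^{it})\circ\sigma_t .
\end{equation}
Morphisms intertwine the scaling groups \cite[Remark 12.1]{Ku}. One calls $G$ unimodular if $\delta=1$. Compact quantum groups are unimodular.

\begin{definition}
An \textbf{action} of $G$ on a $C^*$-algebra $B$ is a nondegenerate $*$-homomorphism $\alpha:B\to M(B\otimes C_0^u(G))$ such that
\[
(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha,\qquad(\id\otimes\epsilon)\alpha=\id,
\]
and the closed span of $(1\otimes C_0^u(G))\alpha(B)$ is $B\otimes C_0^u(G)$.

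An \textbf{action} of $G$ on a von Neumann algebra $B$ is an injective normal unital $*$-homomorphism $\alpha:B\to B\bar\otimes L^\infty(G)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$.

In both cases $(G,\alpha)$ is called a \textbf{quantum transformation group} of $B$.
\end{definition}

For compact $G$ and a unital $C^*$-algebra this is equivalent to Wang's definition.

An action gives operators $\alpha_\nu$ on $B$, for $\nu\in M^u(G)$, with $\alpha_\mu\alpha_\nu=\alpha_{\mu*\nu}$. In the $C^*$-case, $\alpha_\nu=(\id\otimes\nu)\alpha$, and the ranges of the $\alpha_\omega$ with $\omega\in L^1(G)$ span a dense subspace. In the von Neumann case these ranges span a weak$^*$ dense subspace, and $\alpha(b)=U(b\otimes1)U^*$ for a unitary representation $U$ of $G$ on $L^2(B)$; see \cite{Va}. One defines $\alpha_\nu$ using the lift of $U$ to $C_0^u(G)$. It is normal, and it is determined by $\alpha_\nu\alpha_\omega=\alpha_{\nu*\omega}$; in particular it preserves $B$.

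\begin{definition}
A \textbf{morphism} from $(H,\beta)$ to $(G,\alpha)$ is a morphism $\pi$ from $H$ to $G$ with $\beta_\nu=\alpha_{\nu\circ\pi}$ for all $\nu\in M^u(H)$. If there is one, we say that $\beta$ \textbf{factors through} $\alpha$. We denote by
\[
\Cc(B)\subset\Cu(B)\subset\Clc(B)
\]
the categories of compact, of unimodular, and of all locally compact quantum transformation groups of $B$. The \textbf{quantum automorphism group} of $B$ in one of these categories is a final object of it.
\end{definition}

In the $C^*$-case the condition on $\pi$ reads $\beta=(\id\otimes\pi)\alpha$, as in \cite{Wa}. If every action in a category is trivial, then the trivial group is final in it.

The characters of $C_0^u(G)$ form a locally compact group $\Gcl$ \cite{KN,Da}. It acts on $B$ by the automorphisms $\alpha_\chi$. The orbit maps are norm continuous on $B$ in the $C^*$-case, and on the predual $B_*$ in the von Neumann case. If the action of an ordinary group $H$ factors through $\alpha$, then it is given by a continuous homomorphism $H\to\Gcl$.

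Finally, let $G$ be compact and let $B$ be a unital $C^*$-algebra. We recall some facts from \cite{Po,DC}. For an irreducible representation $s$ of dimension $n_s$ with coefficient space $\mathcal O_s$, the spectral subspace
\[
B_s=\{b\in B:\alpha(b)\in B\otimes\mathcal O_s\}
\]
is the range of a bounded projection $\Pi_s$. It has the form $\alpha_\nu$, and $\Pi_s\Pi_r=0$ for $s\ne r$. The algebraic sum $\mathcal B$ of the $B_s$ is a dense $*$-subalgebra, and $B_s^*=B_{\bar s}$. For the trivial representation $\mathbf 1$ we get the fixed point algebra $A=B_{\mathbf 1}$, and each $B_s$ is an $A$-bimodule. If $B_s\neq0$, the restrictions of the $\alpha_\nu$ to $B_s$ form a unital algebra $\mathcal M_s\cong M_{n_s}$.

\section{Quantum automorphism groups of commutative spaces}

We begin with $X_n$. Here we use a theorem of Das, Daws and Salmi \cite{DDS}: the coefficients of a finite dimensional unitary representation of a unimodular $G$ lie in the Hopf $*$-algebra of a compact quantum group, contained in $L^\infty(G)$ with the same coproduct.

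\begin{theorem}\label{finite}
$S_n^+$ is the quantum automorphism group of $B=\C^n$ in $\Cu(B)$, whether $B$ is regarded as a $C^*$-algebra or as a von Neumann algebra.
\end{theorem}

\begin{proof}
Let $(G,\alpha)$ be in $\Cu(B)$. In either setting $\alpha_\nu(e_j)=\sum_i\nu(u_{ij})e_i$, where $u=(u_{ij})$ is a matrix of projections in $M(C_0^u(G))$ with row sums $1$ and $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. It suffices to show that the column sums are $1$. The required morphism then sends the generators of $C(S_n^+)$ to the $u_{ij}$, and it is unique.

Put $v_{ij}=\Lambda(u_{ij})$. Let $I$ be the set of indices of the nonzero columns of $(v_{ij})$, and let $v=(v_{ij})_{i,j\in I}$. Since $\Delta(v_{ij})=\sum_{k\in I}v_{ik}\otimes v_{kj}$, no column of $v$ vanishes. So $v$ defines an action on the von Neumann algebra $\C^I$. Its unitary implementation is finite dimensional. By \cite{DDS}, $v$ therefore defines an action of a compact quantum group. By \cite[Theorem 3.1]{Wa}, $v$ is unitary and its column sums are $1$.

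Suppose $i\notin I$, and let $w$ be the row $(v_{ij})_{j\in I}$. Each entry $c_k$ of $wv^*$ satisfies $\Delta(c_k)=c_k\otimes1$, so it is a scalar. Then $b\mapsto b(i)-\sum_{k\in I}c_kb(k)$ is a nonzero functional that vanishes on all $\alpha_\omega(B)$, $\omega\in L^1(G)$. This is impossible, so $I=\{1,\dots,n\}$.

Thus the counting functional $m$ satisfies $m\alpha_\omega=\omega(1)m$ for $\omega\in L^1(G)$. For $\nu\in M^u(G)$ we get $m\alpha_\nu\alpha_\omega=\nu(1)m\alpha_\omega$. Hence $m\alpha_\nu=\nu(1)m$, which says that the column sums of $u$ are $1$.
\end{proof}

\begin{proposition}\label{infinite}
Let $B$ be commutative and infinite dimensional. Assume that it is a von Neumann algebra, or a separable unital $C^*$-algebra generated by projections. For every $(G,\alpha)$ in $\Clc(B)$ there is an action of $(\mathbb Z/2)^{\mathbb N}$ on $B$ that does not factor through $\alpha$.
\end{proposition}

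\begin{proof}
We first find infinitely many interchangeable pieces of $B$.

In the $C^*$-case $B=C(X)$, with $X$ infinite, compact, metrizable and totally disconnected. Either $X$ has infinitely many isolated points, or it has a clopen Cantor subset. In both cases there are disjoint, nonempty, mutually homeomorphic clopen sets $U_1,U_2,\dots$ converging to a point. Put $v_i=1_{U_i}\in B$.

In the von Neumann case $B$ has a direct summand $\ell^\infty(\mathbb N)\bar\otimes N$ with $N\neq0$. This is clear if there are infinitely many atoms. Otherwise Maharam's theorem \cite{Ma} gives a summand $L^\infty(\{0,1\}^\kappa)$ with $\kappa$ infinite. We partition it by the position of the first $1$ in a fixed sequence of coordinates. Put $v_i=\mathrm{ev}_i\otimes\phi\in B_*$, where $\phi$ is a normal state of $N$.

In both cases $\|v_i-v_j\|\ge1$ for $i\ne j$. Let $V$ be a compact neighbourhood of the identity in $\Gcl$. The $V$-orbit of $v_i$ is norm compact, so it contains only finitely many $v_j$. Choose disjoint pairs $\{i_n,j_n\}$ such that $v_{j_n}$ is not in the $V$-orbit of $v_{i_n}$. Let the $n$-th coordinate of $(\mathbb Z/2)^{\mathbb N}$ interchange the pieces $i_n$ and $j_n$. This is a continuous action. The coordinate generators tend to the identity, but none of them acts as an element of $V$. So the action does not factor through $\alpha$.
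\end{proof}

\section{Quantum automorphism groups of noncommutative spaces: the locally compact case}

The following lemma says that one family of automorphisms of $B$ implements the scaling groups of all compact quantum groups that factor through a given action. It is a form of Radford's $S^4$ formula (cf.\ \cite{VD}, and \cite{DDS} for the role of unimodularity in a related problem).

\begin{lemma}\label{radford}
Let $(G,\alpha)$ be in $\Clc(B)$. There are automorphisms $\gamma_t$ of $B$, $t\in\R$, such that for every compact $(H,\beta)$ that factors through $\alpha$,
\[
\gamma_t\,\beta_\nu\,\gamma_t^{-1}=\beta_{\nu\circ\tau^H_{2t}},\qquad \nu\in M^u(H).
\]
\end{lemma}

\begin{proof}
Put $\chi_t=\epsilon\sigma_t=\epsilon\sigma'_t\in\Gcl$ and $\gamma_t=\alpha_{\chi_t}$. Applying the counit to \eqref{mod} gives
\[
\sigma_t=(\tau_t\otimes\chi_t)\Delta,\qquad\sigma'_t=(\chi_t\otimes\tau_{-t})\Delta .
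\]
Let $\pi$ be a morphism from $(H,\beta)$ to $(G,\alpha)$. Since $C_0^u(H)$ is unital, $\pi(\delta^{it})$ is a norm continuous path of group-like unitaries. Distinct group-like unitaries are orthogonal for the Haar state. Hence $\pi(\delta^{it})=1$, and $\pi\sigma'_t=\pi\sigma_t$. Applying $\nu$, we get
\[
\chi_t*(\nu\tau^H_{-t}\pi)=(\nu\tau^H_t\pi)*\chi_t .
\]
So $\gamma_t\beta_{\nu\tau^H_{-t}}=\beta_{\nu\tau^H_t}\gamma_t$. Now replace $\nu$ by $\nu\tau^H_t$.
\end{proof}

Suppose that $B$ contains a copy of $M_2$, with matrix units $e_{ij}$ and unit $e$. For $0<q\le1$ let $(u_{ij})$ be the fundamental representation of $SU_q(2)$. Then $SU_q(2)$ acts on $B$ by
\[
\beta^q(b)=U_q(b\otimes1)U_q^*,\qquad U_q=\sum_{i,j}e_{ij}\otimes u_{ij}+(1-e)\otimes1 .
\]

\begin{theorem}\label{two}
Let $B$ be a $C^*$-algebra or a von Neumann algebra containing a copy of $M_2$, and let $0<q<1$. There is no $(G,\alpha)$ in $\Clc(B)$ through which both $\beta^1$ and $\beta^q$ factor.
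\end{theorem}

\begin{proof}
Suppose there is one, and take $\gamma_t$ from Lemma \ref{radford}. The scaling group of $SU(2)$ is trivial, so $\gamma_t$ commutes with $\beta^1$. Write $eBe=M_2\otimes D$. The spin $1$ spectral subspace of $\beta^1$ is $\mathfrak{sl}_2\otimes D$. By Schur's lemma, $\gamma_t$ acts on it as $\id\otimes\theta$ for a linear bijection $\theta$ of $D$. Applying $\gamma_t$ to
\[
((e_{11}-e_{22})\otimes1)(e_{12}\otimes d)=e_{12}\otimes d
\]
gives $\theta(1)\theta(d)=\theta(d)$ for all $d$, so $\theta(1)=1$. Thus $\gamma_t$ fixes $\mathfrak{sl}_2\otimes1$, and hence $M_2\otimes 1$, pointwise.

The action $\beta^q$ preserves $M_2\otimes1$. By Lemma \ref{radford}, the scaling group of $SU_q(2)$ must fix the coefficients of the restricted action. One of them is $u_{21}u_{11}^*\neq0$. The scaling group multiplies it by $q^{\pm2it}$, with the sign depending on conventions. This is a contradiction.
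\end{proof}

We record an elementary fact for use here and in the next section. Let $x\ne0$ and $x^2=0$, so that $|x|x=0$. Then
\begin{equation}\label{gap}
\operatorname{sp}|x|\neq[0,\|x\|]\quad\Longrightarrow\quad C^*(x)\text{ contains a copy of }M_2 .
\end{equation}
Indeed, take $a\in(0,\|x\|)$ outside the spectrum, and put $g(t)=t^{-1}$ for $t>a$ and $g(t)=0$ for $t<a$. Then $xg(|x|)$ is a nonzero partial isometry with square zero.

\begin{theorem}\label{lc}
Let $B$ be a noncommutative $C^*$-algebra and let $(G,\alpha)$ be in $\Clc(B)$. Then some action on $B$ of $SU(2)$, of $SU_{1/2}(2)$ or of a group $\R^n$ does not factor through $\alpha$.
\end{theorem}

\begin{proof}
By a theorem of Kaplansky \cite[2.12.21]{Di}, there is $x\in B$ with $\|x\|=1$ and $x^2=0$. By \eqref{gap} and Theorem \ref{two}, we may assume that $\operatorname{sp}|x|=[0,1]$.

Let $G_0$ be the identity component of $\Gcl$. By the Gleason--Yamabe theorem \cite{MZ}, it has a compact normal subgroup $K$ such that $G_0/K$ is a Lie group. Take $n>\dim G_0/K$. Identify $\R^n$ with the real polynomials $p$ of degree at most $n$ with $p(0)=0$, and let $p$ act on $B$ by $\Ad e^{-ip(|x|)}$. This sends $x$ to $xe^{ip(|x|)}$.

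Suppose that this action comes from a continuous homomorphism $\R^n\to G_0$. The induced homomorphism to $G_0/K$ kills a line $\R p$ with $p\neq0$. This line is mapped into $K$, so $\{xe^{isp(|x|)}:s\in\R\}$ is relatively compact in $B$. Now $\|xf(|x|)\|=\max_{0\le t\le1}|tf(t)|$ for continuous $f$. Hence the functions $te^{isp(t)}$, $s\in\R$, are equicontinuous on $[0,1]$. This is false, because $p$ is not constant.
\end{proof}

\section{Quantum automorphism groups of noncommutative spaces: the compact case}

In the compact category the groups $\R^n$ are not available, and $B$ need not contain $M_2$. We use instead that a final object is normalized by all automorphisms of $B$. A \emph{Lie ideal} of $B$ is a subspace $L$ with $[B,L]\subset L$. We will repeatedly use the following standard fact:
\begin{equation}\label{nil}
\text{if }h=h^*\text{ and }\ad h\text{ is nilpotent, then }h\text{ is central.}
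\end{equation}
It holds because $e^{it\ad h}$ is then a bounded polynomial in $t$.

\begin{theorem}\label{compact}
Let $B$ be a unital $C^*$-algebra with a quantum automorphism group $(G,\alpha)$ in $\Cc(B)$. Then

\emph{(1).} $B_s$ is central for every $s\ne\mathbf 1$;

\emph{(2).} Every action of a compact quantum group on $B$ fixes the commutator ideal pointwise;

\emph{(3).} Every projection of $B$ is central.
\end{theorem}

\begin{proof}
(1). Let $\theta$ be an automorphism of $B$. Then $(G,(\theta\otimes\id)\alpha\theta^{-1})$ is also a final object. So there is an automorphism $\pi$ of $G$ with $\theta\alpha_\nu\theta^{-1}=\alpha_{\nu\circ\pi}$ for all $\nu$. Thus $\theta$ permutes the spectral subspaces, and it normalizes $\mathcal M_s$ whenever it preserves $B_s$.

Take $\theta_t=\Ad e^{ith}$ with $h=h^*$. If $0\ne b\in B_s$, then $\Pi_s\theta_t(b)\neq0$ for small $t$. For these $t$ we get $\theta_t(B_s)=B_s$. Differentiating and using linearity, we obtain
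\begin{equation}\label{lie}
[h,B_s]\subset B_s,\qquad[\ad h|_{B_s},\mathcal M_s]\subset\mathcal M_s,\qquad h\in B .
\end{equation}
In particular $[B_r,B_s]\subset B_r\cap B_s=0$ for $r\neq s$. So $B_s$ is central as soon as it is commutative.

Fix $s\neq\mathbf 1$ with $B_s\ne0$. If $s\neq\bar s$, then $B_s$ commutes with $B_s^*$. Its elements are therefore normal, and they commute by Fuglede's theorem. If $s=\bar s$ and $n_s=1$, then $[B_s,B_s]\subset A\cap B_s=0$.

There remains the case $s=\bar s$, $n_s\ge2$. By \eqref{lie} we have a Lie homomorphism from $B$ to the derivations of $\mathcal M_s$. Let $L$ be the intersection of its kernel with $B_s$. It is a Lie ideal of $B$ of finite codimension in $B_s$. It is self-adjoint, since $\mathcal M_s$ is stable under $T\mapsto T(\,\cdot\,^*)^*$.

We claim that $L$ is central. For $h,k\in L$ and $T\in\mathcal M_s$ we have
\[
T[h,k]=[h,Tk]=[Th,k].
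\]
So $T$ maps $L'=[L,L]$ into $L$. For $h,k\in L'$ and $T,T'\in\mathcal M_s$ it follows that
\[
TT'[h,k]=T[h,T'k]=[Th,T'k]=T'[Th,k]=T'T[h,k].
\]
The annihilator of $[h,k]$ in $\mathcal M_s\cong M_{n_s}$ is thus a left ideal containing all commutators. As $n_s\geq2$, it is all of $\mathcal M_s$, so $[h,k]=0$. Hence $L'$ is a commutative self-adjoint Lie ideal. For $h\in L'$ we have $(\ad h)^2=0$, so $L'$ is central by \eqref{nil}. For $h\in L$ we then have $(\ad h)^3=0$, and \eqref{nil} proves the claim.

By the claim, $F=[B_s,B_s]$ is finite dimensional. By density of $\mathcal B$ it contains $[B_s,B]$. Suppose that $h=h^*\in B_s$ is not central. The group $e^{it\ad h}$ is bounded on $F$, so $\ad h|_F$ is diagonalizable with real eigenvalues. They are not all zero, by \eqref{nil}. Changing the sign of $h$ if necessary, we may assume that the largest one, $\lambda$, is positive. Let $x\neq0$ satisfy $[h,x]=\lambda x$.

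Every eigenvector of $\ad h$ in $B$ with nonzero eigenvalue lies in $F$. Since $[h,x^2]=2\lambda x^2$, we get $x^2=0$. The elements $x(x^*x)^k$ have eigenvalue $\lambda$, so they lie in $F$ and are linearly dependent. Hence $|x|$ has finite spectrum. By \eqref{gap}, $B$ contains a copy of $M_2$. This contradicts Theorem \ref{two}.

(2). By (1), the commutator ideal is generated by the $[a,a']$ with $a,a'\in A$. If $z\in B_s$ and $s\ne\mathbf 1$, then $z$ and $za$ are central, so $z[a,a']=[za,a']=0$. The commutator ideal is therefore the closed span of $A[A,A]A$, which lies in $A$. Every compact action factors through $\alpha$, so it fixes $A$.

(3). For a projection $p$, the circle acts by $\Ad e^{itp}$. By (2), $p$ commutes with all commutators. Now use \eqref{nil}.
\end{proof}

\noindent\emph{Remark.} If $B$ has no characters, it is its own commutator ideal. It then has a quantum automorphism group in $\Cc(B)$ if and only if all compact quantum group actions on it are trivial. For instance, the Jiang--Su algebra $\mathcal Z\cong\mathcal Z\otimes\mathcal Z$ has none, because of the flip.

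\section{Quantum automorphism group of a split interval}

We show that ``commutative'' cannot be improved to ``finite'' for general $C^*$-algebras. The construction uses the diagonal method of Dushnik and Miller \cite{DM} for rigid sets of reals. Lemma \ref{few} is in the spirit of the Banach spaces with few operators of \cite{KL}. Note that locally compact quantum groups can act in a genuinely quantum way on classical spaces \cite{GR}, so it is not enough to exclude homeomorphisms.

Put $Q=\mathbb Q\cap[0,1]$, and regard $C[0,1]$ as a subalgebra of $\ell^\infty(Q)$. For irrational $p\in(0,1)$ let $h_p$ be the indicator function of $Q\cap[0,p]$. For a set $P$ of such $p$, let $B_P$ be the closed span of $C[0,1]$ and the $h_p$, $p\in P$. It is a commutative unital $C^*$-algebra, generated by projections if $P$ is dense. Its elements are continuous on $Q$ and have one-sided limits at each irrational point. For $b\in B_P$, the jump $j_p(b)=b(p-)-b(p+)$ is nonzero for only countably many $p$.

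\begin{lemma}\label{few}
There is a set $P$, meeting every open subinterval of $[0,1]$ in $\cc$ points, with the following property. For every bounded operator $T$ on $B_P$, the functional $j_p\circ T$ is a multiple of $j_p$ for all but fewer than $\cc$ points $p\in P$.
\end{lemma}

\begin{proof}
Let $\tilde B$ be the algebra obtained from all irrational points. A functional on $\tilde B$ that vanishes on $C[0,1]$ is summable on the $h_p$. Indeed, modulo $C[0,1]$, finitely many $h_p$ can be replaced by contractions with disjoint supports. It follows that $\tilde B^*$ has cardinality $\cc$. So the bounded operators $\tilde B\to\ell^\infty(Q)$ can be listed as $T_\xi$, $\xi<\cc$.

Extend each $j_p$ to $\ell^\infty(Q)$. Let $J_\xi(p)$ be the union of those of the two sets
\[
\{r:j_r(T_\xi h_p)\neq0\},\qquad\{r:j_p(T_\xi h_r)\ne0\}
\]
that are countable. List the rational open intervals as $I_\eta$, $\eta<\cc$, each repeated $\cc$ times. Recursively choose distinct irrationals $p_\eta\in I_\eta$ outside $J_\xi(p_\zeta)$ for all $\xi,\zeta<\eta$. Fewer than $\cc$ points are excluded at each step. Put $P=\{p_\eta:\eta<\cc\}$.

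By the Hahn--Banach theorem, an operator $T$ on $B_P$ is the restriction of some $T_\xi$. Since $T(C[0,1])$ is separable, $j_pT$ vanishes on $C[0,1]$ for all but countably many $p$. Take such a $p=p_\eta$ with $\eta>\xi$. If $\zeta<\eta$, then $j_p(Th_{p_\zeta})=0$, because $p_\eta\notin J_\xi(p_\zeta)$ and the first set is countable for $p_\zeta$. If $\zeta>\eta$, the same holds, because $p_\zeta\notin J_\xi(p_\eta)$ and the second set is countable for $p_\eta$. So $j_pT=j_p(Th_p)\,j_p$.
\end{proof}

\begin{theorem}\label{split}
For $P$ as in Lemma \ref{few}, every action of a locally compact quantum group on $B=B_P$ is trivial.
\end{theorem}

\begin{proof}
Let $(G,\alpha)$ be in $\Clc(B)$. For a character $y$ of $B$, put $\pi_y=(y\otimes\Lambda)\alpha$. It is a unital $*$-homomorphism from $B$ to $L^\infty(G)$.

We first find $\omega_n\in L^1(G)$, $n\in\mathbb N$, such that the $\alpha_{\omega_n}(B)$ span a dense subspace. Fix a unit vector $\eta\in L^2(G)$. Let $H_0$ be the closed span of the vectors $\pi_q(b)\eta$, with $q\in Q$ and $b\in B$. For fixed $q$ the projections $\pi_q(h_p)$ increase with $p$. So
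\[
\|\pi_q(h_p)\eta-\pi_q(h_{p'})\eta\|^2=|F(p)-F(p')|,\qquad F(p)=\|\pi_q(h_p)\eta\|^2 .
\]
Hence $H_0$ is separable. Put $\omega_\zeta=\langle\,\cdot\,\eta,\zeta\rangle$. Slicing the density condition by $\omega_\eta$ shows that the $\alpha_{\omega_\zeta}(B)$, $\zeta\in L^2(G)$, span a dense subspace. Also $\alpha_{\omega_\zeta}=0$ for $\zeta\perp H_0$. A dense sequence in $H_0$ gives the $\omega_n$.

Let $I\subset[0,1]$ be an open interval. For each $p\in P\cap I$, some $j_p\alpha_{\omega_n}$ is nonzero. Since $\cc$ has uncountable cofinality, there are $n$, $\varepsilon>0$ and a set $P_0\subset P\cap I$ of cardinality $\cc$ on which $\|j_p\alpha_{\omega_n}\|\ge\varepsilon$. Choose an ultrafilter $\mathcal U$ on $P_0$ all of whose members have cardinality $\cc$. By Lemma \ref{few},
\[
\chi(T)=\lim_{p\to\mathcal U}j_p(Th_p)
\]
is multiplicative on the bounded operators on $B$, and $\chi(\alpha_{\omega_n})\neq0$. Therefore $\chi(\alpha_\omega)=\omega(u)$ for some nonzero $u\in L^\infty(G)$ with $\Delta(u)=u\otimes u$.

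Put $r=\lim_{\mathcal U}p$, and let $y$ be the character $y(b)=\lim_{\mathcal U}b(p-)$. Let $\omega$ be a normal state and $T=\alpha_\omega$. Let $f\in C[0,1]$ satisfy $0\le f\le1$ and $f=1$ near $r$. For $\mathcal U$-almost all $p$, the function $(1-f)h_p$ lies in $C[0,1]$ and $j_pT$ vanishes on $C[0,1]$. Since $0\le T(fh_p)\le Tf$ and $j_p(Tf)=0$,
\[
|j_p(Th_p)|=|j_p(T(fh_p))|\le(Tf)(p-).
\]
Thus $|\omega(u)|\le\omega(\pi_y(f))$. Let $f$ decrease to the indicator of $\{r\}$. We get $|\omega(u)|\le\omega(e)$ for all normal states $\omega$, where $e$ is the spectral projection of $\pi_y|_{C[0,1]}$ at $r$. The real and imaginary parts of $u$ then lie between $-e$ and $e$, so $u=eue$.

Suppose $e\ne1$. A normal state $\omega$ supported by $1-e$ satisfies $(\id\otimes\omega)\Delta(u^*u)=0$. Invariance and faithfulness of the right Haar weight give $u=0$, a contradiction. So $e=1$, and $\pi_y(f)=y(f)1$ for all $f\in C[0,1]$.

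Fix a normal state $\omega$ and $f\in C[0,1]$, and put $b=\alpha_\omega(f)-f$. We have shown that $y(b)=0$, so $0$ is in the closure of $b(I\cap Q)$. This holds for every $I$, and $b$ is continuous on $Q$. Hence $b=0$. For $q\in Q$ and $p\in P$ there are $f,f'\in C[0,1]$ with $f\le h_p\le f'$ and $f(q)=f'(q)$. Positivity gives $\alpha_\omega(h_p)=h_p$. So $\alpha_\omega=\id$ for every normal state $\omega$. Finally $\alpha_\nu=\alpha_\nu\alpha_\omega=\alpha_{\nu*\omega}=\nu(1)\id$ for all $\nu\in M^u(G)$.
\end{proof}

\section{Quantum automorphism group of a bundle of matrix algebras}

We now construct a noncommutative space that has a quantum automorphism group in Wang's sense. Goswami's rigidity theorem \cite{Go} concerns smooth actions on manifolds. Here we have to control all continuous actions, and these need not preserve the centre a priori. Our tool is an algebra of invariant kernels. It is a matrix valued version of the orbital algebra used by Chirvasitu \cite{Ch} for classical spaces.

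Choose a continuous $\varphi:[0,\infty)\to S^4$ such that every path $[0,1]\to S^4$ is a uniform limit of paths $\varphi(2n+\cdot)$ along a sequence of integers $n\to\infty$. This is possible since the space of paths is separable. Let $X$ be the closure of the graph of $\varphi$ in $[0,\infty]\times S^4$. It is a compact connected metrizable space. It is the union of a dense open ray $R$, which we identify with $[0,\infty)$, and the sphere $\Sigma=\{\infty\}\times S^4$.

\begin{lemma}\label{open}
An open continuous surjection $\kappa$ from $X$ to a Hausdorff space $Y$ is constant or injective.
\end{lemma}

\begin{proof}
Assume that $\kappa$ is not constant. As $Y$ is connected, it has no isolated points, so $\kappa$ is not constant on any interval of $R$.

We note first that if $W\subset X$ is open and $\kappa$ is injective on $W\cap R$, then $\kappa$ is injective on $W$. Indeed, let $U,U'\subset W$ be disjoint open sets. The sets $\kappa(U\cap R)$ and $\kappa(U'\cap R)$ are disjoint, and they are open and dense in $\kappa(U)$ and $\kappa(U')$. So $\kappa(U)$ and $\kappa(U')$ are disjoint.

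Images of small intervals show that each point of $\kappa(R)$ has arbitrarily small neighbourhoods with at most two boundary points, and at most one in the case of $\kappa(0)$. A nondegenerate metric continuum in which every point has order at most two is an arc or a circle \cite[Proposition 9.5]{Na}. So the $\kappa([0,n])$ are increasing arcs with endpoint $\kappa(0)$. The open sets $\kappa([0,n))$ cover their union. We may therefore identify $\kappa(R)$ with $[0,1)$ or $[0,1]$, with $\kappa(0)=0$. By openness, $g=\kappa|_R$ has value $1$ at every local maximum and value $0$ at every local minimum.

If $\kappa(R)=[0,1)$, then $g$ has no local maximum. So it is strictly increasing, and $\kappa$ is injective on $X$.

Suppose $\kappa(R)=[0,1]$. Then $Y=[0,1]$ by density. If $\kappa$ is not constant on $\Sigma$, there is a path $c$ in $\Sigma$ with $\kappa c(0)=\kappa c(1)<\max\kappa c<1$. Nearby paths in $R$ give a local maximum of $g$ with value less than $1$, which is impossible. If $\kappa$ is constant on $\Sigma$, then $g$ converges at infinity. On some half-line it then has no local maximum, or no local minimum. So it has at most one local extremum there, and it is injective on a smaller half-line. By the second paragraph $\kappa$ is injective on $\Sigma$, which is absurd.
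\end{proof}

Let $E$ be the pull-back to $X$ of a Hermitian bundle of rank $2$ over $S^4$ with $c_2\neq0$. Let $\mathfrak{sl}(E)$ be the bundle of traceless endomorphisms. It is nontrivial over $\Sigma$, since $c_2(\mathfrak{sl}(E))=4c_2(E)$ there. Real bundles of rank at most $2$ over $S^4$ are trivial, and so are complex line bundles. It follows that
\begin{equation}\label{bundle}
\begin{gathered}
\mathfrak{sl}(E)\text{ has no proper nonzero self-adjoint subbundle,}\\
\text{and it is not a sum of line bundles.}
\end{gathered}
\end{equation}

\begin{theorem}\label{matrix}
Let $B$ be the $C^*$-algebra of continuous sections of $\End E$. Every action of a compact quantum group on $B$ is trivial.
\end{theorem}

\begin{proof}
Let $(G,\alpha)$ be in $\Cc(B)$, with fixed point algebra $A$. Let $\mathcal O$ be the Hopf $*$-algebra generated by the $\mathcal O_s$ with $B_s\neq0$. Until Step 6 we assume that the antipode satisfies $S^2=\id$ on $\mathcal O$. The Haar state is then tracial on $\mathcal O$. Let $\tr:B\to C(X)$ be the normalized fibrewise trace. Every tracial state of $B$ has the form $\psi(b)=\int\tr(b)\,d\mu$.

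\medskip\noindent\emph{Step 1. Invariant kernels.}
Put $D=B\otimes B^{\mathrm{op}}$. An element $k\in D$ is a continuous field over $X\times X$ of operators $k(x,y)$ on the Hilbert--Schmidt spaces $\Hom(E_y,E_x)$. Here $a\otimes b$ acts by $\xi\mapsto a(x)\xi b(y)$. For $b\in\mathcal B$ write $\alpha(b)=b_{(0)}\otimes b_{(1)}$. Let $K$ be the closure of the set of $k=\sum a\otimes b$ in the algebraic tensor square of $\mathcal B$ such that
\begin{equation}\label{ker}
\sum a_{(0)}\otimes b_{(0)}\otimes a_{(1)}b_{(1)}=k\otimes1 .
\end{equation}
This condition is stable under the product of $D$. Since $S^2=\id$, it is equivalent to
\[
\sum a_{(0)}\otimes b\otimes a_{(1)}=\sum a\otimes b_{(0)}\otimes S(b_{(1)}).
\]
Applying $S$ to the last leg, we see that it is also equivalent to \eqref{ker} with $b_{(1)}a_{(1)}$ in place of $a_{(1)}b_{(1)}$. So it is stable under adjoints. Thus $K$ is a $C^*$-subalgebra of $D$ containing $A\otimes1$ and $1\otimes A$.

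For an invariant tracial state $\psi$, consider the operations
\[
m(a\otimes b)=ab,\qquad(\id\otimes\psi)(a\otimes b)=\psi(b)a,\qquad(a\otimes b)\star(a'\otimes b')=\psi(ba')\,a\otimes b' .
\]
They are bounded on $D$, being given by fibrewise operations on matrices of fixed size and by integration. From \eqref{ker} and the invariance of $\psi$ we get
\begin{equation}\label{ops}
m(K)\subset A,\qquad(\id\otimes\psi)(K)\subset A,\qquad K\star K\subset K .
\end{equation}

\medskip\noindent\emph{Step 2. An invariant distance.}
Choose countably many tuples $(b_j)$ with dense span in $B$, such that $\alpha(b_j)=\sum_ib_i\otimes u_{ij}$ with $u$ a unitary matrix over $\mathcal O$. The matrix $\bar u$ is unitary as well. Hence
\[
\sum_j|b_j\otimes1-1\otimes b_j|^2=\sum_j\bigl(b_j^*b_j\otimes1-b_j^*\otimes b_j-b_j\otimes b_j^*+1\otimes b_jb_j^*\bigr)
\]
lies in $K$. Let $d\in K$ be a convergent sum of these elements with positive weights. The kernel of $d(x,y)$ consists of the intertwiners between the evaluations at $y$ and at $x$. So it is $\C1$ for $x=y$, and zero otherwise.

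Let $\lambda(x,y)$ be the least eigenvalue of $d(x,y)$. It is continuous and vanishes exactly on the diagonal. The second eigenvalue, counted with multiplicity, is bounded below by a positive constant. Take $r>0$ smaller than this constant. On $\{\lambda\le r\}$ the lowest spectral projection $P(x,y)$ is continuous and has rank one. Let $\xi_{xy}$ be a unit vector in its range. The function
\[
c(x,y,z)=|\langle\xi_{xy}\xi_{yz},\xi_{xz}\rangle|^2
\]
is continuous where it is defined, and $c(x,x,x)=1/2$. Fix $x_\infty\in\Sigma$. By decreasing $r$, we may assume that $c>0$ whenever $\lambda(x,y),\lambda(y,z),\lambda(x,z)\le r$. We may also assume that the compact set
\[
N=\{y:\lambda(x_\infty,y)\le r\}
\]
does not project onto $S^4$.

Let $\mathcal F$ be the set of continuous $f\geq0$ on $X\times X$ that vanish on $\{\lambda\ge r\}$ and satisfy $fP\in K$. By functional calculus, $(\varepsilon-\lambda)_+\in\mathcal F$ for $0<\varepsilon\le r$.

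\medskip\noindent\emph{Step 3. The orbit map is open.}
Since $m(k)(x)=k(x,x)1$, we have $m((r-d)_+(a\otimes1))=r\tr(a)$. By \eqref{ops}, $\tr$ maps $A$ into $C=A\cap C(X)$. Write $C=C(Y)$, and let $\kappa:X\to Y$ be the quotient map. For $y\in Y$, the formula $\psi_y(b)=\tr(\Pi_{\mathbf 1}b)(y)$ defines an invariant tracial state. Its measure $\mu_y$ depends continuously on $y$ and is carried by $\kappa^{-1}(y)$.

For $0<\varepsilon\le r$, the function
\[
x\mapsto\int(\varepsilon-\lambda(x,x'))_+\,d\mu_y(x')
\]
equals $4\tr((\id\otimes\psi_y)(\varepsilon-d)_+)$, so it lies in $C$. It is positive on the support of $\mu_y$, and hence on all of $\kappa^{-1}(y)$. Letting $\varepsilon\to0$, we find that the support of $\mu_y$ is the whole fibre. For continuous $f\geq0$ on $X$ it follows that $\kappa(\{f>0\})=\{y:\mu_y(f)>0\}$, which is open. By Lemma \ref{open}, $\kappa$ is constant or injective.

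\medskip\noindent\emph{Step 4. The orbit map is not constant.}
Suppose $C=\C$. Then there is a single state $\psi=\psi_y$, and its measure $\mu$ has full support. We will transfer the local connectedness of $X$ at $0\in R$ to the point $x_\infty$.

If $k\in K$ vanishes on $\{0\}\times X$, then the constant $\tr((\id\otimes\psi)(k^*k))$ is zero, so $k=0$. Restriction to $\{0\}\times X$ is therefore an injective $*$-homomorphism on $K$. Hence
\begin{equation}\label{order}
f,g\in\mathcal F,\quad f(0,\cdot)\le g(0,\cdot)\quad\Longrightarrow\quad f\le g .
\end{equation}

For $\xi\in\Hom(E_y,E_x)$ we have $|\xi\rangle\langle\xi|=\sum_{i,j}\xi e_{ij}\xi^*\otimes e_{ji}$, where the $e_{ij}$ are matrix units of $\End E_y$. It follows that the fibrewise operation behind $\star$ sends the pair $|\xi\rangle\langle\xi|$, $|\eta\rangle\langle\eta|$ to $\frac12|\xi\eta\rangle\langle\xi\eta|$. For $f,g\in\mathcal F$, multiply $(fP)\star(gP)$ on both sides by $(r-d)_+$. This shows that
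\[
(f\circ g)(x,z)=(r-\lambda(x,z))_+^2\int f(x,y)g(y,z)c(x,y,z)\,d\mu(y)
\]
belongs to $\mathcal F$. For $0<\varepsilon\le r$ put $f_1=(\varepsilon-\lambda)_+$ and $f_{n+1}=f_n\circ f_1$. Since $c>0$ and $\mu$ has full support, $f_n(x,z)>0$ if and only if there is a chain
\begin{equation}\label{chain}
x=y_0,\ y_1,\dots,y_n=z,\qquad\lambda(y_{i-1},y_i)<\varepsilon,\quad\lambda(x,y_i)<r .
\end{equation}

Choose $t_0>0$ with $\lambda(0,\cdot)<r$ on $[0,t_0]$. Then choose $r_0\in(0,r)$ with $\{\lambda(0,\cdot)\le r_0\}\subset[0,t_0]$. For each $\varepsilon$ there is $n$ with $f_n(0,\cdot)>0$ on $[0,t_0]$. By \eqref{order}, $(r_0-\lambda)_+$ is bounded everywhere by a multiple of $f_n$. So whenever $\lambda(x,z)<r_0$, chains \eqref{chain} exist for every $\varepsilon$.

Take $x=x_\infty$, and take $z\in R$ with $\lambda(x_\infty,z)<r_0$. The chains lie in $N$. By the choice of $N$ and $\varphi$, there is $t\in R\setminus N$ with $t>z$. Then $N$ is the disjoint union of the compact sets $N\cap[0,t]$ and $N\setminus[0,t)$, which contain $z$ and $x_\infty$ respectively. For small $\varepsilon$ no chain passes from one to the other. This is a contradiction.

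\medskip\noindent\emph{Step 5. The fibres.}
We now know that $\kappa$ is injective. So $C(X)\subset A$, the $\mu_y$ are point masses, and $\tr\circ\Pi_{\mathbf 1}=\tr$. The operators $\alpha_\nu$ are $C(X)$-linear. Each $B_s$ is therefore the space of sections of a subbundle $E_s$ of $\End E$, and $E_s\subset\mathfrak{sl}(E)$ for $s\ne\mathbf 1$.

Suppose $E_s\neq0$ for some $s\ne\mathbf 1$. By \eqref{bundle}, $E_s+E_{\bar s}=\mathfrak{sl}(E)$. The rank $3$ is odd, so $s=\bar s$ and $E_s=\mathfrak{sl}(E)$. The algebra $M_{n_s}$ acts unitally on this bundle, so $n_s$ is $1$ or $3$. If $n_s=3$, the bundle is a sum of line bundles, contrary to \eqref{bundle}. If $n_s=1$, then $B_sB_s\subset A$. Then $\mathfrak{sl}(E)=[\mathfrak{sl}(E),\mathfrak{sl}(E)]\subset E_{\mathbf 1}$, which is absurd. So the action is trivial.

\medskip\noindent\emph{Step 6. The general case.}
Let $G$ be any compact quantum group. Steps 1--5 apply to the compact group $\Gcl$, which therefore acts trivially. This group contains the Woronowicz characters at imaginary parameters \cite{Wo}. They act on a nonzero $B_s$ by $\rho_s^{it}\in M_{n_s}\cong\mathcal M_s$, where $\rho_s$ is the positive matrix that implements $S^2$ on the representation $s$. So $\rho_s=1$ whenever $B_s\neq0$. Hence $S^2=\id$ on $\mathcal O$, and Steps 1--5 apply to $G$.
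\end{proof}

\section{The main result}

The preceding sections combine to give the following extension of \cite[Theorem 6.1(1)]{Wa}.

\begin{theorem}\label{main}
\emph{(1).} Let $B$ be a von Neumann algebra, or a separable unital $C^*$-algebra generated by projections. If $B$ has a quantum automorphism group in any of $\Cc(B)$, $\Cu(B)$, $\Clc(B)$, then $B=C(X_n)$ for some $n$. Conversely, $C(X_n)$ has the quantum automorphism group $S_n^+$ in $\Cc$ and in $\Cu$.

\emph{(2).} If a $C^*$-algebra $B$ has a quantum automorphism group in $\Cu(B)$ or in $\Clc(B)$, then $B$ is commutative.

\emph{(3).} If a unital $C^*$-algebra $B$ has a quantum automorphism group in $\Cc(B)$, then this quantum group fixes the commutator ideal pointwise, and all projections of $B$ are central.

\emph{(4).} There is an infinite dimensional commutative unital $C^*$-algebra, generated by projections, that has a quantum automorphism group in all three categories. There is a separable unital $C^*$-algebra, all of whose irreducible representations have dimension $2$, that has a quantum automorphism group in $\Cc$. In both cases the group is trivial.
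\end{theorem}

\begin{proof}
Part (2) is Theorem \ref{lc}, since the quantum groups used there are unimodular. Part (3) is Theorem \ref{compact}. Part (4) follows from Theorems \ref{split} and \ref{matrix}.

For (1), assume that a quantum automorphism group exists. A noncommutative von Neumann algebra contains a copy of $M_2$, which Theorem \ref{two} excludes. In the $C^*$-case, $B$ is commutative by (2) and (3). Proposition \ref{infinite} now shows that $B$ is finite dimensional. The converse is \cite[Theorem 3.1]{Wa} together with Theorem \ref{finite}.
\end{proof}

\noindent\emph{Concluding Remarks.}
(1). By part (4), separability cannot be dropped from the $C^*$-algebra case of part (1). Nor can one conclude in part (2) that $B$ is finite dimensional, or in part (3) that $B$ is commutative.

(2). Proposition \ref{infinite} and Theorems \ref{two} and \ref{lc} do not use uniqueness of morphisms. They show that no locally compact quantum transformation group receives morphisms from all the others.

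(3). We have not proved the converse in part (1) for the largest category $\Clc$. The proof of Theorem \ref{finite} uses unimodularity through \cite{DDS}, and removing it amounts to the following question.

\begin{problem}
Does every action of a locally compact quantum group on $X_n$ preserve the counting measure?
\end{problem}

(4). The algebra of Sect.~6 is not separable, and that of Sect.~7 is not simple. We do not know whether these features can be avoided.

\begin{problem}
Is there an infinite compact metrizable space with a quantum automorphism group in $\Clc$? Is there a simple unital $C^*$-algebra other than $\C$ with a quantum automorphism group in $\Cc$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ba} T. Banica, Symmetries of a generic coaction, \emph{Math. Ann.} 314 (1999).

\bibitem{BS} T. Banica and A. Skalski, Quantum symmetry groups of $C^*$-algebras equipped with orthogonal filtrations, arXiv:1109.6184.

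\bibitem{Ch} A. Chirvasitu, Generic quantum metric rigidity, arXiv:1808.05155.

\bibitem{CG} A. Chirvasitu and D. Goswami, Existence and rigidity of quantum isometry groups for compact metric spaces, arXiv:1902.09732.

\bibitem{DDS} B. Das, M. Daws and P. Salmi, Admissibility conjecture and Kazhdan's property (T) for quantum groups, \emph{J. Funct. Anal.} 276 (2019); arXiv:1804.03969.

\bibitem{Da} M. Daws, Categorical aspects of quantum groups: multipliers and intrinsic groups, \emph{Canad. J. Math.} 68 (2016).

\bibitem{DC} K. De Commer, Actions of compact quantum groups, arXiv:1604.00159.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DM} B. Dushnik and E. W. Miller, Concerning similarity transformations of linearly ordered sets, \emph{Bull. Amer. Math. Soc.} 46 (1940).

\bibitem{Go} D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, arXiv:1805.05765.

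\bibitem{GR} D. Goswami and S. Roy, Faithful actions of locally compact quantum groups on classical spaces, arXiv:1510.00692.

\bibitem{KN} M. Kalantar and M. Neufang, From quantum groups to groups, \emph{Canad. J. Math.} 65 (2013).

\bibitem{KL} P. Koszmider and N. J. Laustsen, A Banach space induced by an almost disjoint family, admitting only few operators and decompositions, \emph{Adv. Math.} 381 (2021).

\bibitem{Ku} J. Kustermans, Locally compact quantum groups in the universal setting, \emph{Internat. J. Math.} 12 (2001).

\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} 92 (2003).

\bibitem{Ma} D. Maharam, On homogeneous measure algebras, \emph{Proc. Nat. Acad. Sci. USA} 28 (1942).

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{Na} S. B. Nadler, \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

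\bibitem{Po} P. Podle\'s, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, \emph{Comm. Math. Phys.} 170 (1995).

\bibitem{RV} L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, \emph{Int. Math. Res. Not.} (2024).

\bibitem{So1} P. M. So\l tan, On quantum semigroup actions on finite quantum spaces, arXiv:0810.0596.

\bibitem{So2} P. M. So\l tan, Quantum $SO(3)$ groups and quantum group actions on $M_2$, \emph{J. Noncommut. Geom.} 4 (2010).

\bibitem{Va} S. Vaes, The unitary implementation of a locally compact quantum group action, \emph{J. Funct. Anal.} 180 (2001).

\bibitem{VD} A. Van Daele, Locally compact quantum groups. Radford's $S^4$ formula, arXiv:0708.2202.

\bibitem{Vo} C. Voigt, Infinite quantum permutations, arXiv:2208.01310.

\bibitem{Wa} S. Wang, Quantum symmetry groups of finite spaces, \emph{Comm. Math. Phys.} 195 (1998), 195--211.

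\bibitem{Wo} S. L. Woronowicz, Compact quantum groups, in \emph{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998.

\end{thebibliography}

\end{document}
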